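\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=100pt]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aff}{Aff}
\newcommand{\dimHD}{\operatorname{dim_{HD}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremain}{Theorem}
\renewcommand{\thetheoremain}{\Alph{theoremain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the covering criterion]{Stable intersections of Cantor sets:\\ a short proof of the covering criterion}
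\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the covering criterion of Nassiri and Zareh Bidaki for $\cC^{1+\alpha}$ stable intersection of bunched Cantor sets in $\R^d$ and $\C^d$. It rests on one matrix identity and a compactness argument. We also give a one-page construction of stably intersecting pairs in which both Cantor sets are nearly homothetical and one of them has arbitrarily small Hausdorff dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two dynamically defined Cantor sets have \emph{stable intersection} if no small perturbation of their generating maps can separate them \cite{Mo96}. Newhouse \cite{Ne} found this phenomenon for thick Cantor sets in the line, and used it to produce persistent homoclinic tangencies on surfaces. Moreira and Yoccoz \cite{MY} later derived stable intersection from the existence of a \emph{recurrent compact set} for certain renormalization operators. This was the starting point of their solution of a conjecture of Palis.

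In the complex plane, the first stable intersections are due to Buzzard \cite{Bu}. Biebler \cite{Bi} proved a gap lemma there, and Ara\'ujo and Moreira \cite{AM} established the recurrent compact set criterion for conformal Cantor sets. In $\R^d$, Yavicoli \cite{Ya} proved a gap lemma for thick compact sets. For $d\geq2$, Asaoka \cite{As} constructed intersections that are even $\cC^1$ stable, which is impossible in the line \cite{Mo11}.

Nassiri and Zareh Bidaki \cite{NZ} extended the criterion of Moreira and Yoccoz to every dimension, real or complex, under a bunching condition. The purpose of this paper is to give simpler proofs of their criterion and of its application. We state the application first. Throughout, $\bF$ is $\R$ or $\C$.

\begin{theoremain}[{\cite[Theorems A and B]{NZ}}]\label{thm:examples}
Let $d\in\N$, $\alpha\in(0,1)$ and $\epsilon>0$. There are affine Cantor sets $K,K'\subset\bF^d$, as close as we wish to homothetical ones, such that $\dimHD(K)<\epsilon$ and $K,K'$ have $\cC^{1+\alpha}$ stable intersection. For $\bF=\C$, the generators are complex affine and the stability is among holomorphic Cantor sets.
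\end{theoremain}

\subsection{The criterion}

Up to affine maps, the small pieces of a bunched Cantor set $K$ are described by its \emph{limit geometries}. These are embeddings $k^\theta$ indexed by the set $\Sigma^-$ of backward itineraries. For a pair $(K,K')$, a point $(B,\theta,\theta')$ of
\[
\cQ_{\Aff}:=\Aff(d,\bF)\times\Sigma^-\times\Sigma'^-
\]
represents the pairs of embeddings
\begin{equation}\label{eq:represent}
(h,h')=(A\circ k^\theta,\;A\circ B\circ k'^{\theta'}),\qquad A\in\Aff(d,\bF).
\end{equation}
Passing from two pieces to smaller ones defines a family $\cR$ of \emph{renormalization operators} on $\cQ_{\Aff}$. The definitions are given in Sections \ref{sec:pre}--\ref{sec:ren}.

\begin{theoremain}[Covering criterion, {\cite[Theorems C and D]{NZ}}]\label{thm:criterion}
Let $K,K'$ be bunched Cantor sets in $\bF^d$, holomorphic if $\bF=\C$. Suppose that a relatively compact open set $\cU\subset\cQ_{\Aff}$ satisfies
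\begin{equation}\label{eq:cover}
\overline{\cU}\subset\bigcup_{T\in\cR}T^{-1}(\cU).
\end{equation}
Then every pair $(h,h')$ represented by a point of $\overline{\cU}$ is $\cC^{1+\alpha}$ stably intersecting. In particular, $K$ and $K'$ have stable intersection if $(\id,\id)$ is such a pair.
\end{theoremain}

The ``bounded'' sets of \cite[Theorems C and D]{NZ} are the relatively compact ones, as in the precise version \cite[Theorem 6.5]{NZ}. That version also asserts that \eqref{eq:cover} persists under perturbation, which we prove too. Our argument allows slightly more perturbations than \cite{NZ}: they need only be $\cC^1$ small, with bounded $\cC^{1+\alpha}$ norm.

\subsection{About the proofs}

The proof in \cite{NZ} occupies Sections 3--6 and two appendices of that paper. It constructs the limit geometries as infinite compositions in the $\cC^{1+\alpha}$ topology, using H\"ormander's composition estimates. It then builds a neighborhood of $\cU$, in an infinite dimensional space of pairs of embeddings, that again satisfies a covering condition. We need neither step.

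For the first, we work with the matrices $Dh(x)^{-1}Dh(y)$. The chain rule turns their convergence into a geometric series, and a single estimate (Lemma \ref{lem:distortion}) contains all the analysis we use.

For the second, we argue by contradiction. Suppose that two perturbed Cantor sets are disjoint. Then only finitely many pairs of their pieces have relative position in $\cU$, and we pick a deepest such pair. As the perturbation tends to zero, these positions accumulate at a point of $\overline{\cU}$. One application of \eqref{eq:cover} at that point produces a deeper pair. Since we renormalize only once, there is no accumulation of errors to control.

For Theorem \ref{thm:examples}, the construction in \cite{NZ} goes through polygons in $\Aff(1,\R)$, multiple coverings of their products, and a covering lemma in $\mathrm{SL}(d,\bF)$. We give both Cantor sets essentially the same contraction ratio and contract both at each step. The covering set can then be a box, and the verification is a choice of signs.

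Several ingredients come from earlier work. Limit geometries go back to Sullivan \cite{Su}. The renormalization framework is that of \cite{MY,AM,NZ}, and Lemma \ref{lem:convergence} is a form of the attracting property of limit geometries used there. The telescoping sum in Lemma \ref{lem:distortion} is the standard one for holonomies of fiber bunched cocycles; see \cite{BGV} and \cite[Proposition 4.2]{KS}. In the example, the use of a grid recalls \cite{Bu}, and the idea of correcting the linear part by finitely many matrices near the identity comes from \cite{FNR,NZ}. What we add is the deepest pair argument and the explicit example. No result of these papers is used in the proofs.

\subsection*{Organization}
Section \ref{sec:pre} contains the definitions. Section \ref{sec:geom} proves the distortion estimate and constructs the limit geometries, and Section \ref{sec:ren} introduces the renormalization operators. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}, and Theorem \ref{thm:examples} in Section \ref{sec:examples}.

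\section{Preliminaries}\label{sec:pre}

\subsection{Basic notations}
We fix $\alpha\in(0,1)$ and identify $\C^d$ with $\R^{2d}$. Derivatives are real derivatives, and norms are Euclidean norms or the associated operator norms. The group of invertible affine maps of $\bF^d$ is $\Aff(d,\bF)$. Objects attached to a Cantor set $K'$ carry a prime, and those attached to a Cantor set $K_j$ carry the index $j$.

\subsection{Regular Cantor sets}

\begin{definition}
Let $\mathfrak A$ be a finite alphabet, with a set of admissible pairs that defines a mixing subshift. Let $G(a)\subset\bF^d$, $a\in\mathfrak A$, be disjoint compact connected sets. Let $g$ be a $\cC^{1+\alpha}$ map that embeds a neighborhood of each $G(a)$, with $\|(Dg)^{-1}\|<\mu$ for a constant $\mu<1$. Assume that $g(G(a))$ contains $G(b)$ if $(a,b)$ is admissible, and misses it otherwise. These data define the \emph{regular Cantor set}
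\[
K:=\bigcap_{n\geq0}g^{-n}\Big(\bigcup_{a\in\mathfrak A} G(a)\Big),\qquad K(a):=K\cap G(a).
\]
We call $K$ \emph{affine} if $g$ is affine near each $G(a)$, and \emph{homothetical} if $Dg$ is a positive multiple of the identity at each point of $K$. When $\bF=\C$, we always require $K$ to be \emph{holomorphic} in the sense of \cite{NZ}: $Dg$ is complex linear at each point of $K$.
\end{definition}

For an admissible pair $(a,b)$, let $f_{ab}$ be the branch of $g^{-1}$ that sends $G(b)$ into $G(a)$. Let $V(b)$ be the open $\eta$-neighborhood of $G(b)$, where $\eta>0$ is any number so small that these branches are defined near $\overline{V(b)}$. Then $f_{ab}(\overline{V(b)})$ lies within $\mu\eta$ of $G(a)$, so it is a compact subset of $V(a)$.

For $x,y\in V(a)$, let $\rho(x,y)$ be the infimum of the lengths of paths from $x$ to $y$ in $V(a)$. It is bounded on the compact set $G(a)\times G(a)$, and each point of $V(a)$ is joined to $G(a)$ by a segment of length less than $\eta$. Hence $\rho<\ell$ for a constant $\ell$. We measure H\"older constants with $\rho$. This distance dominates the Euclidean one and agrees with it locally.

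A \emph{word} is an admissible sequence $w=(w_0,\dots,w_n)$. Its length is $|w|:=n\geq0$, and its last letter is $e(w):=w_n$. Put
\[
f_w:=f_{w_0w_1}\circ\dots\circ f_{w_{n-1}w_n}\colon V(e(w))\to V(w_0),
\]
with $f_w=\id$ if $|w|=0$. This map sends $K(e(w))$ into $K(w_0)$, and
\begin{equation}\label{eq:contract}
\|Df_w\|\leq\mu^{|w|},\qquad \rho(f_w(x),f_w(y))\leq\mu^{|w|}\rho(x,y).
\end{equation}
If $v_0=e(w)$, the concatenation $wv$ contains the common letter once, so that $f_{wv}=f_w\circ f_v$.

Let $\Sigma^-$ be the compact space of admissible sequences $\theta=(\dots,\theta_{-1},\theta_0)$. For $v_0=\theta_0$ we define $\theta v\in\Sigma^-$ in the same way. We write $w_{[n]}$ and $\theta_{[n]}$ for the final subwords of length $n$.

\subsection{Bunched Cantor sets and perturbations}

\begin{definition}
The Cantor set $K$ is \emph{bunched} if there is $n_0\geq1$ such that
\begin{equation}\label{eq:bunched}
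\|Dg^{n_0}(x)\|\,\|Dg^{n_0}(x)^{-1}\|\,\mu^{\alpha n_0}<1\qquad\text{for all }x\in K.
\end{equation}
\end{definition}

A \emph{configuration} of $K(a)$ is an embedding $h\colon V(a)\to\bF^d$ such that $Dh$ is $\alpha$-H\"older and $(Dh)^{-1}$ is bounded. When $\bF=\C$, we require $Dh$ to be complex linear at the points of $K(a)$.

We say that maps $\varphi_j$ \emph{converge boundedly} to $\varphi$ if $\varphi_j\to\varphi$ in the $\cC^1$ norm and the $\alpha$-H\"older constants of $D\varphi_j$ are bounded. We write $K_j\to K$ if $K_j$ has the same subshift as $K$ and its branches $f^j_{ab}$ converge boundedly to $f_{ab}$ on $V(b)$. For small $\eta$, this holds whenever the expanding maps $g_j$ converge to $g$ in $\cC^{1+\alpha}$ near the pieces. By Cauchy's estimates, it also holds for holomorphic maps that converge uniformly there. After discarding finitely many $j$, the maps $f^j_{ab}$ send $V(b)$ into a fixed compact subset of $V(a)$, and \eqref{eq:contract} holds for $K_j$.

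\begin{definition}\label{def:stable}
Configurations $h$ of $K(a)$ and $h'$ of $K'(a')$ are \emph{stably intersecting} if the following holds. Whenever $K_j\to K$, $K_j'\to K'$, and configurations $h_j,h_j'$ of $K_j(a),K_j'(a')$ converge boundedly to $h,h'$, we have
\[
h_j(K_j(a))\cap h'_j(K'_j(a'))\neq\emptyset\qquad\text{for all large }j.
\]
\end{definition}

This implies stable intersection in the sense of \cite[\S6.1]{NZ}, where the intersection must persist in a $\cC^{1+\alpha}$ neighborhood of $(K,K',h,h')$. For $h=h'=\id$, it implies that $K$ and $K'$ have stable intersection.

\subsection{Normalization}
Fix base points $c(a)\in K(a)$. For a map $\varphi$ on $V(a)$ with invertible derivative at $c=c(a)$, define its affine part and its normalization by
\[
J\varphi(x):=\varphi(c)+D\varphi(c)(x-c),\qquad N\varphi:=(J\varphi)^{-1}\circ\varphi.
\]
For an invertible affine map $A$,
\begin{equation}\label{eq:affine}
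J(A\circ\varphi)=A\circ J\varphi,\qquad N(A\circ\varphi)=N\varphi.
\end{equation}
If $h$ is a configuration of $K(w_0)$, then $J(h\circ f_w)\in\Aff(d,\bF)$. In the complex case this is because the base points lie in $K$.

For $K_j\to K$, we take as base point the point $c_j(a)\in K_j(a)$ with the same itinerary as $c(a)$. For maps attached to $K_j$, we compute $J$ and $N$ at these points. By \eqref{eq:contract} and the convergence $f^j_w\to f_w$, we have $c_j(a)\to c(a)$. Hence the chain rule gives the following fact, for a \emph{fixed} word $w$ and a configuration $\varphi$ of $K(w_0)$:
\begin{equation}\label{eq:continuity}
\varphi_j\to\varphi\ \text{ in }\cC^1\quad\Longrightarrow\quad
\begin{cases}
J(\varphi_j\circ f^j_w)\to J(\varphi\circ f_w),\\
N(\varphi_j\circ f^j_w)\to N(\varphi\circ f_w)\ \text{ in }\cC^1.
\end{cases}
\end{equation}

\section{Distortion and limit geometries}\label{sec:geom}

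In this section $K$ is bunched and $K_j\to K$. Every statement holds for $K$ and for all $K_j$ with $j$ large. The constants $C>0$ and $\lambda\in(0,1)$ are independent of $j$, and $C$ may increase from one occurrence to the next.

\subsection{The distortion estimate}
We first rewrite bunching as an estimate at two points.

\begin{lemma}\label{lem:bunching}
For every word $w$ and all $x,y\in V(e(w))$,
\[
\beta_w(x,y):=\|Df_w(x)^{-1}\|\,\|Df_w(y)\|\,\mu^{\alpha|w|}\leq C\lambda^{|w|}.
\]
\end{lemma}

\begin{proof}
By the chain rule,
\begin{equation}\label{eq:submult}
\beta_{wv}(x,y)\leq\beta_w(f_v(x),f_v(y))\,\beta_v(x,y).
\end{equation}
Consider $K$ first. Condition \eqref{eq:bunched} says that $\beta_w(z,z)<1$ if $|w|=n_0$ and $z\in K(e(w))$. By compactness, there are $\kappa<1$ and $t>0$ such that $\beta_w(x,y)\leq\kappa$ whenever $|w|=n_0$ and $x,y$ are both within $t$ of one point of $K(e(w))$.

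Split a word of length $qn_0$ into $q$ blocks of length $n_0$, and apply \eqref{eq:submult}. After $i$ blocks, the images of $x$ and $y$ are within $\ell\mu^{in_0}$ of the image of the base point, which lies in $K$. So all but a bounded number of the $q$ factors are at most $\kappa$, and the others are bounded. Thus there is $n_1$ such that $\beta_w\leq1/4$ everywhere, for all words of length $n_1$.

There are finitely many such words, so $\beta^j_w\leq1/2$ for all of them when $j$ is large. Now \eqref{eq:submult} gives the lemma with $\lambda=2^{-1/n_1}$.
\end{proof}

For a configuration $h$, set
\[
\Delta h(x,y):=Dh(x)^{-1}Dh(y),\qquad
[h]:=\sup_{x\neq y}\frac{\|\Delta h(x,y)-\id\|}{\rho(x,y)^\alpha}.
\]
The number $[h]$ is at most $\sup\|(Dh)^{-1}\|$ times the H\"older constant of $Dh$. It therefore stays bounded along a sequence that converges boundedly to a configuration. In particular, the numbers $[f^j_{ab}]$ are bounded.

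\begin{lemma}\label{lem:distortion}
Let $w$ be a word, $0\leq n\leq|w|$, and $h$ a configuration on $V(w_0)$. Then
\begin{align}
\|\Delta(h\circ f_w)(x,y)-\Delta f_{w_{[n]}}(x,y)\|&\leq C(1+[h])\,\lambda^n\rho(x,y)^\alpha,\label{eq:dist1}\\
\|N(h\circ f_w)-Nf_{w_{[n]}}\|_{\cC^1}&\leq C(1+[h])\,\lambda^n.\label{eq:dist2}
\end{align}
\end{lemma}

\begin{proof}
For a word $u$ and a configuration $\varphi$ on $V(u_0)$, the chain rule gives
\[
\Delta(\varphi\circ f_u)(x,y)-\Delta f_u(x,y)
=Df_u(x)^{-1}\big(\Delta\varphi(f_u(x),f_u(y))-\id\big)Df_u(y).
\]
By \eqref{eq:contract} and Lemma \ref{lem:bunching}, the right side has norm at most
\[
[\varphi]\,\beta_u(x,y)\,\rho(x,y)^\alpha\leq C[\varphi]\,\lambda^{|u|}\rho(x,y)^\alpha.
\]
We pass from $h\circ f_w$ to $f_{w_{[n]}}$ by deleting the outermost map repeatedly: first $h$, then one branch at a time. The bound applies to these deletions with $|u|=|w|,|w|-1,\dots,n$. Summing the geometric series gives \eqref{eq:dist1}.

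A normalized map $N\varphi$ fixes the base point $c$, and its derivative at $y$ is $\Delta\varphi(c,y)$. So \eqref{eq:dist2} follows from \eqref{eq:dist1} by integration along paths of length less than $\ell$.
\end{proof}

\subsection{Limit geometries}

\begin{proposition}\label{prop:limit}
For each $\theta\in\Sigma^-$, the maps $Nf_{\theta_{[n]}}$ converge to a configuration $k^\theta$ on $V(\theta_0)$, called a \emph{limit geometry}. It satisfies $Jk^\theta=\id$ and
\begin{equation}\label{eq:rate}
\|k^\theta-Nf_{\theta_{[n]}}\|_{\cC^1}\leq C\lambda^n.
\end{equation}
Moreover, for each word $v$ with $v_0=\theta_0$,
\begin{equation}\label{eq:functional}
k^\theta\circ f_v=F^\theta_v\circ k^{\theta v},\qquad\text{where }F^\theta_v:=J(k^\theta\circ f_v)\in\Aff(d,\bF).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:dist2} with $h=\id$, the sequence is Cauchy in $\cC^1$, and its limit satisfies \eqref{eq:rate} and $Jk^\theta=\id$. If $\bF=\C$, then $Dk^\theta$ is complex linear on $K(\theta_0)$, being a limit of such matrices.

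By \eqref{eq:dist1} with $n=0$, the matrices $\Delta f_{\theta_{[m]}}(x,y)$ are within $C\rho(x,y)^\alpha$ of $\id$. In particular, they and their inverses $\Delta f_{\theta_{[m]}}(y,x)$ are uniformly bounded. In the limit, $Dk^\theta$ and its inverse are bounded and $[k^\theta]\leq C$. Hence $Dk^\theta$ is $\alpha$-H\"older.

By \eqref{eq:affine}, we have $N\big((Nf_{\theta_{[n]}})\circ f_v\big)=Nf_{\theta_{[n]}v}$. Letting $n\to\infty$ gives $N(k^\theta\circ f_v)=k^{\theta v}$, which is \eqref{eq:functional}.

It remains to see that $k^\theta$ is injective. Write $\theta=\vartheta v$ with $|v|=n$ large. The image of $f_v$ lies in a ball of radius $\ell\mu^n<\eta$ centered at a point $z\in K(\vartheta_0)$. On this ball $\|Dk^\vartheta(z)^{-1}Dk^\vartheta-\id\|\leq C(\ell\mu^n)^\alpha<1$, so $k^\vartheta$ is injective there. Thus $k^\theta=(F^\vartheta_v)^{-1}\circ k^\vartheta\circ f_v$ is injective.
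\end{proof}

Changing $\eta$ only restricts or extends $k^\theta$. Starting from a slightly larger $\eta$ shows that $k^\theta$ is also $\cC^{1+\alpha}$ for the Euclidean distance.

\section{Configurations and renormalization}\label{sec:ren}

Let $K,K'$ be bunched. For words $v,v'$ with $|v|+|v'|\geq1$, the \emph{renormalization operator} $T_{v,v'}$ is defined at the points of $\cQ_{\Aff}$ with $\theta_0=v_0$ and $\theta'_0=v_0'$ by
\begin{equation}\label{eq:operator}
T_{v,v'}(B,\theta,\theta'):=\big((F^\theta_v)^{-1}\circ B\circ F'^{\theta'}_{v'},\;\theta v,\;\theta'v'\big).
\end{equation}
These operators form the family $\cR$. By \eqref{eq:functional}, if a point represents $(h,h')$ in the sense of \eqref{eq:represent}, then its image represents $(h\circ f_v,h'\circ f'_{v'})$.

The next lemma says that slightly perturbed configurations, restricted to pieces of any depth, still look like limit geometries of the unperturbed Cantor set.

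\begin{lemma}\label{lem:convergence}
Let $K_j\to K$, and let configurations $h_j$ converge boundedly to $A\circ k^\theta$, with $A\in\Aff(d,\bF)$. Let $w^j$ be words starting with $\theta_0$ such that $\theta w^j\to\vartheta$ in $\Sigma^-$. Then
\[
N(h_j\circ f^j_{w^j})\to k^\vartheta\quad\text{in }\cC^1.
\]
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which either $w^j$ is constant or $|w^j|\to\infty$. So it suffices to treat these two cases.

If $w^j=w$ is constant, then $\vartheta=\theta w$. By \eqref{eq:continuity} and \eqref{eq:functional}, the limit is $N(A\circ k^\theta\circ f_w)=k^{\theta w}$.

If $|w^j|\to\infty$, fix $n$. For large $j$, the word $w^j$ ends with $\vartheta_{[n]}$. Since $[h_j]$ is bounded, \eqref{eq:dist2} and \eqref{eq:rate} give
\[
\|N(h_j\circ f^j_{w^j})-k^\vartheta\|_{\cC^1}\leq C\lambda^n+\|Nf^j_{\vartheta_{[n]}}-Nf_{\vartheta_{[n]}}\|_{\cC^1},
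\]
with $C$ independent of $j$ and $n$. The last term tends to $0$ as $j\to\infty$, by \eqref{eq:continuity}. Now let $n\to\infty$.
\end{proof}

\section{The covering criterion}\label{sec:criterion}

Theorem \ref{thm:criterion} is the first item of the following statement.

\begin{theorem}\label{thm:main}
Let $K,K'$ be bunched, and let $\cU\subset\cQ_{\Aff}$ be a relatively compact open set satisfying \eqref{eq:cover}.
\begin{enumerate}
\item If $(B,\theta,\theta')\in\overline{\cU}$ and $A\in\Aff(d,\bF)$, then $A\circ k^\theta$ and $A\circ B\circ k'^{\theta'}$ are stably intersecting.
\item If $K_j\to K$ and $K'_j\to K'$, then $\cU$ satisfies \eqref{eq:cover} for $(K_j,K_j')$ when $j$ is large. Any set of pairs $(v,v')$ that suffices in \eqref{eq:cover} for $(K,K')$ also suffices for $(K_j,K_j')$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Suppose not. Then there are $K_j,K'_j,h_j,h_j'$ as in Definition \ref{def:stable} such that the compact sets
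\[
X_j:=h_j(K_j(\theta_0)),\qquad X'_j:=h'_j(K'_j(\theta'_0))
\]
are disjoint for every $j$. For words $w,w'$ starting with $\theta_0,\theta_0'$, define the \emph{position}
\[
P_j(w,w'):=\Big(J(h_j\circ f^j_w)^{-1}\circ J(h'_j\circ f'^j_{w'}),\;\theta w,\;\theta'w'\Big)\in\cQ_{\Aff}.
\]
Call $(w,w')$ \emph{$j$-good} if $P_j(w,w')\in\cU$.

\smallskip
\emph{Step 1: for each $j$, there are only finitely many $j$-good pairs.}
Let $(w,w')$ be $j$-good. Put $\varphi=h_j\circ f^j_w$, $\varphi'=h'_j\circ f'^j_{w'}$ and $E=(J\varphi)^{-1}\circ J\varphi'$, and let $c,c'$ be the base points in the domains of $\varphi,\varphi'$. Then $\varphi'(c')=J\varphi(E(c'))$, that is,
\[
\varphi'(c')-\varphi(c)=D\varphi(c)\,(E(c')-c).
\]
Since $\varphi(c)\in X_j$ and $\varphi'(c')\in X_j'$, the left side has norm at least $\operatorname{dist}(X_j,X_j')>0$. Since $E$ lies in a fixed compact subset of $\Aff(d,\bF)$, the right side has norm at most a constant times $\mu^{|w|}$. So $|w|$ is bounded. The same argument with $E^{-1}$ bounds $|w'|$.

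\smallskip
\emph{Step 2: a deepest pair.}
Let $(w^j,w'^j)$ be a $j$-good pair of largest total length. If there is no $j$-good pair, let it be the pair of words of length $0$. In both cases,
\begin{equation}\label{eq:maximal}
\text{no $j$-good pair has total length greater than }|w^j|+|w'^j|.
\end{equation}
The positions of the $j$-good pairs lie in $\cU$. The position of the pair of length $0$ tends to $(B,\theta,\theta')\in\overline{\cU}$, because $Jh_j\to A$ and $Jh_j'\to A\circ B$. Hence, along a subsequence,
\[
P_j(w^j,w'^j)=:(E_j,\theta w^j,\theta'w'^j)\longrightarrow(E,\vartheta,\vartheta')\in\overline{\cU}.
\]

\smallskip
\emph{Step 3: a deeper pair.}
By \eqref{eq:cover}, there is an operator $T_{v,v'}\in\cR$ with $T_{v,v'}(E,\vartheta,\vartheta')\in\cU$. For large $j$ we have $e(w^j)=\vartheta_0=v_0$, so $w^jv$ is a word; likewise $w'^jv'$ is a word. Put $\varphi_j=h_j\circ f^j_{w^j}$. By \eqref{eq:affine},
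\[
J(\varphi_j\circ f^j_v)=J\varphi_j\circ F_j,\qquad\text{where }F_j:=J\big((N\varphi_j)\circ f^j_v\big).
\]
Lemma \ref{lem:convergence} gives $N\varphi_j\to k^\vartheta$, so $F_j\to F^\vartheta_v$ by \eqref{eq:continuity}. In the same way we obtain $F_j'\to F'^{\vartheta'}_{v'}$. Therefore
\[
P_j(w^jv,w'^jv')=\big(F_j^{-1}\circ E_j\circ F'_j,\;\theta w^jv,\;\theta'w'^jv'\big)\longrightarrow T_{v,v'}(E,\vartheta,\vartheta')\in\cU.
\]
Since $\cU$ is open, $(w^jv,w'^jv')$ is $j$-good for large $j$. This contradicts \eqref{eq:maximal}, because $|v|+|v'|\geq1$.
\end{proof}

\begin{proof}[Proof of (2)]
The bound \eqref{eq:rate} is uniform in $j$ and $\theta$. So $k_j^{\theta^j}\to k^\theta$ in $\cC^1$ whenever $\theta^j\to\theta$, and similarly for $K'$. By \eqref{eq:continuity}, $T^j_{v,v'}(u_j)\to T_{v,v'}(u)$ whenever $u_j\to u$ and $u$ is in the domain of $T_{v,v'}$.

Suppose that, for infinitely many $j$, some point $u_j\in\overline{\cU}$ is not sent into $\cU$ by any $T^j_{v,v'}$ with $(v,v')$ in the given set. Along a subsequence, $u_j\to u\in\overline{\cU}$. Choose $(v,v')$ in the set with $T_{v,v'}(u)\in\cU$. Then $T^j_{v,v'}(u_j)\in\cU$ for large $j$, a contradiction.
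\end{proof}

\begin{remark}
Theorem 6.5 of \cite{NZ} is phrased with a \emph{strong} covering condition, which asks for a uniform margin in \eqref{eq:cover}. The operators are continuous and $\overline{\cU}$ is compact, so \eqref{eq:cover} always holds with such a margin. Thus Theorem \ref{thm:main} contains both items of that theorem.
\end{remark}

\section{Examples in every dimension}\label{sec:examples}

We now prove Theorem \ref{thm:examples}. For a vector or matrix over $\bF$, let $|\cdot|_\infty$ be the largest absolute value of its real coordinates. Let $Q:=\{x\in\bF^d:|x|_\infty\leq1\}$. A \emph{sign vector} or \emph{sign matrix} is one whose real coordinates are all $\pm1$. We use the following observation for both vectors and matrices:
\begin{equation}\label{eq:sign}
\text{if }|x|_\infty\leq2t,\text{ then }|x-ts|_\infty\leq t\text{ for a suitable choice of signs }s.
\end{equation}

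\subsection{The two Cantor sets}
Let $I$ be the finite set of pairs $i=(s,S)$, where $s\in\bF^d$ is a sign vector and $S$ is a $d\times d$ sign matrix. Choose distinct points $p_i\in\bF^d$ with
\[
|p_i+\tfrac34s|_\infty<\tfrac18\qquad\text{for }i=(s,S).
\]
Next choose $n\in\N$ so large that $r:=1/(3n+1)$ has these properties: the cubes $p_i+2rQ$ are disjoint and contained in $Q$, and
\[
\frac{\log\#I}{\log(1/(2r))}<\epsilon.
\]
Finally, let $\delta>0$ be small. Define
\begin{align*}
f_i(x)&:=r\big((\id-\delta S)x+p_i\big),&&i=(s,S)\in I,\\
f'_q(x)&:=r(x+3q),&&q\in\bF^d\text{ with integer real coordinates},\ |q|_\infty\leq n.
\end{align*}

The cubes $G'(q):=f'_q(Q)$ are disjoint and contained in $Q$. For small $\delta$ we have $(\id-\delta S)Q\subset2Q$. So the sets $G(i):=f_i(rQ)\subset r(p_i+2rQ)$ are disjoint and contained in $rQ$. Inverting the maps on these pieces defines affine Cantor sets $K$ and $K'$, for which all pairs of letters are admissible. Their branches are $f_{ab}=f_a$ and $f'_{ab}=f'_a$.

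The set $K'$ is homothetical, and $K$ tends to a homothetical Cantor set as $\delta\to0$. In particular, both are bunched for small $\delta$, with $\mu=2r$ and $n_0=1$. Each $f_i$ is $2r$-Lipschitz for $|\cdot|_\infty$. Hence $K$ is covered by $(\#I)^m$ sets of diameter $O((2r)^m)$ for every $m$, and $\dimHD(K)<\epsilon$.

\subsection{The covering set}
Consider the box
\[
\cL:=\big\{x\mapsto(\id+X)x+z\;:\;|X|_\infty<2\delta,\ |z|_\infty<1\big\}.
\]
For small $\delta$, it is a relatively compact open subset of $\Aff(d,\bF)$ that contains $\id$.

\begin{lemma}\label{lem:box}
If $\delta$ is small, then for each $B\in\overline{\cL}$ there are $q$ and $i$ such that $(f'_q)^{-1}\circ B\circ f_i\in\cL$.
\end{lemma}

\begin{proof}
Let $B(x)=(\id+X)x+z$. Since $|z/r|_\infty\leq3n+1$, there is an allowed $q$ such that $y:=z/r-3q$ satisfies $|y|_\infty\leq3/2$. By \eqref{eq:sign}, there is $i=(s,S)$ with
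\[
|y-\tfrac34s|_\infty\leq\tfrac34,\qquad|X-\delta S|_\infty\leq\delta.
\]
We compute
\[
(f'_q)^{-1}\circ B\circ f_i(x)=\big(\id+(X-\delta S)-\delta XS\big)x+(y+p_i)+Xp_i.
\]
In the norm $|\cdot|_\infty$, the linear part is within $\delta+O(\delta^2)$ of $\id$, and the translation part is at most $\frac34+\frac18+O(\delta)$. The implied constants depend only on $d$. For small $\delta$, these bounds are less than $2\delta$ and $1$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
We apply Theorem \ref{thm:criterion} to the ordered pair $(K',K)$. The branches are affine, so all limit geometries are the identity and $F^\theta_v=f_v$. The set
\[
\cU:=\big\{(B,\theta',\theta)\;:\;(f'_{\theta'_0})^{-1}\circ B\circ f_{\theta_0}\in\cL\big\}
\]
is open and relatively compact. If $(B,\theta',\theta)\in\overline{\cU}$, then $B_1:=(f'_{\theta'_0})^{-1}\circ B\circ f_{\theta_0}$ lies in $\overline{\cL}$. Let $q,i$ be given by Lemma \ref{lem:box} for $B_1$, and put $v'=(\theta_0',q)$ and $v=(\theta_0,i)$. By \eqref{eq:operator},
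\[
T_{v',v}(B,\theta',\theta)=(B_1,\theta'v',\theta v)\in\cU.
\]
So \eqref{eq:cover} holds. Lemma \ref{lem:box} for $B=\id$ shows that $(\id,\theta',\theta)\in\cU$ for suitable $\theta',\theta$. This point represents $(\id,\id)$, so $K$ and $K'$ have stable intersection.
\end{proof}

\end{document}
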